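\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=60pt]{geometry}
\usepackage{amssymb,mathtools,booktabs,tikz}
\usetikzlibrary{arrows.meta}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\begin{document}
\title{A knot can be its own unknotting partner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A certain thirteen-crossing knot $K$ has unknotting number four, yet $K\#K$ can be unknotted with seven crossing changes. So the identity $u(K\#K)=2u(K)$ is false, and the stable unknotting number differs from the unknotting number. The example starts an infinite family of two-bridge knots in which additivity fails for any two members, equal or not, mirrored or not.
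\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The two-bridge knot with Conway notation $2\,2\,3\,6$ needs four crossing changes to come undone. Tie it twice in the same rope, with the same handedness, and seven changes undo both copies. The reason is in Figure~\ref{fig:routes}. The knot has two different shortest routes to the unknot. If the two copies take different routes, they can share the end of the journey.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=Latex,x=1cm,y=1cm,
  kn/.style={draw=black!55,rounded corners=2pt,inner sep=4pt}]
\node[kn] (K) at (0,0) {$K_3$};
\node[kn] (F) at (4.5,.7) {$F$};
\node[kn] (Q) at (4.5,-.7) {$Q$};
\node[kn] (U) at (9,0) {unknot};
\draw[->] (K)--node[above] {$3$} (F);
\draw[->] (F)--node[above] {$1$} (U);
\draw[->] (K)--node[below] {$1$} (Q);
\draw[->] (Q)--node[below] {$3$} (U);
\node[kn] (KK) at (0,-2.2) {$K_3\#K_3$};
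\node[kn] (FK) at (3,-2.2) {$F\#K_3$};
\node[kn] (FQ) at (6,-2.2) {$F\#Q$};
\node[kn] (V) at (9,-2.2) {unknot};
\draw[->] (KK)--node[above] {$3$} (FK);
\draw[->] (FK)--node[above] {$1$} (FQ);
\draw[->] (FQ)--node[above] {$3$} (V);
\end{tikzpicture}
\caption{Two routes of length four for the knot $K_3=2\,2\,3\,6$, and a route of length seven for $K_3\#K_3$. The labels count crossing changes. Here $F$ is the figure-eight knot and $Q=2\,2\,3\,3\,3$.}
\label{fig:routes}
\end{figure}

\subsection{The family}\label{sec:main}

Let $u(K)$ be the \emph{unknotting number} of $K$, the least number of crossing changes that turn $K$ into the unknot. Following \cite{DKT-trefoil}, two knots are \emph{partners} when $u(K\#J)<u(K)+u(J)$. The additivity conjecture \cite[Problem~1.69(B)]{Kirby} predicted that there are no partners. Brittenham and Hermiller \cite{BH-annals} refuted it with $7_1$ and its mirror image. This left the diagonal case of the conjecture, $u(K\#K)=2u(K)$. We show that it fails too.

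Let $N(r)$ be the numerator closure of the rational tangle with fraction $r$. For $n\geq0$ put
\[
K_n=N\!\left(\frac{34n+5}{14n+2}\right).
\]
This is the knot with Conway notation $2\,2\,3\,(2n)$.

\begin{Theorem}\label{thm:main}
For $n\geq3$ the $K_n$ are distinct prime two-bridge knots, and each is its own partner. More precisely, $u(K_n)=n+1$ and
\[
2n\leq u(K_n\#K_n)\leq2n+1<2n+2=2u(K_n).
\]
Moreover, for all $m,n\geq3$, the knot $K_m$ is a partner of $K_n$ and of the mirror image of $K_n$.
\end{Theorem}

The crossing changes are in Section~\ref{sec:upper} and the lower bound is in Section~\ref{sec:lower}. Section~\ref{sec:cor} draws two consequences. The cost per copy of unknotting many copies of $K_n$ is strictly less than $u(K_n)$. And for each $s\geq5$, infinitely many knots of unknotting number $s$ are their own partners.

\begin{Remark}
The known basic pairs of partners are $7_1$ with its mirror \cite{BH-annals}, $4_1$ with $9_{10}$ and $5_1$ with $8_2$ \cite{BH-small}, and infinite families for the figure-eight \cite{DKT} and the trefoil \cite{DKT-trefoil}. More pairs follow from these by Gordian adjacency \cite[Lemma~4.1]{BH-small}. To our knowledge, the two summands are different knots in all earlier examples, where a chiral knot and its mirror count as different.

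There was some evidence for the diagonal case. It holds when $u(K)=1$, by Scharlemann's theorem \cite{Scharlemann}. If in addition $\Delta_K\neq1$, then the sum of $r$ copies of $K$ has unknotting number $r$ \cite{Yang}. It also holds whenever $u(K)$ is attained by a lower bound that doubles on $K\#K$. This covers the usual bounds from signatures, from $\tau$ and $s$, and from the homology of branched covers with field coefficients. For instance, $u(7_1\#7_1)=6$.
\end{Remark}

The plan is to place a known pair of partners on two different minimal unknotting sequences of one knot. The pair is $(F,Q)$ from \cite{DKT}, and we quote its three-change sequence. That is the only ingredient that came from a computer. What is new is the knot that has both routes, and the proof that both are minimal. For the latter we combine theorems of Owens and Donaldson, as in \cite{OS,DKT,DKT-trefoil}. See \cite{Lee,MP} for other recent lower bounds in this area.

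\section{Seven crossing changes}\label{sec:upper}

In this section we show that $u(K_n)\leq n+1$, and that $m+n+1$ changes unknot the sum of $K_m$ and $K_n$ when $m,n\geq3$.

\subsection{Twist boxes}\label{sub:boxes}

We use both kinds of continued fraction,
\[
[a_1,\ldots,a_s]^{\pm}=a_1\pm\frac{1}{[a_2,\ldots,a_s]^{\pm}},\qquad [a]^\pm=a,
\]
evaluated in $\mathbb Q\cup\{\infty\}$. Each such expansion of $r$ with integer entries gives a diagram of $N(r)$ with $s$ twist boxes, the $i$th containing $|a_i|$ crossings. The knot depends only on $r$ \cite{Conway}. Switching one crossing in a box with $a_i\geq2$ and canceling it against its neighbor replaces $a_i$ by $a_i-2$.

Two-bridge knots are invertible, so their connected sums do not depend on orientations. We write $\overline K$ for the mirror image of $K$.

\subsection{One copy becomes a figure-eight}\label{sub:first}

The fraction of $K_n$ is $[2,2,3,2n]^+$. For $n\geq1$, one switch in the last box therefore turns $K_n$ into $K_{n-1}$. After $n$ switches we reach
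\[
K_0=N(5/2)=F,
\]
the figure-eight knot. Since $u(F)=1$, we get
\begin{equation}\label{eq:alone}
u(K_n)\leq n+1.
\end{equation}

\subsection{The other copy becomes its partner}\label{sub:second}

Let $n\geq3$. Follow the route above for $n-3$ switches and stop at $K_3=N(107/44)$. Now pass to the nonalternating diagram given by
\[
\frac{107}{44}=[2,-2,4,2,2,2,\mathbf{2},2]^-.
\]
Switch one crossing in the box printed in bold. The new fraction is
\[
[2,-2,4,2,2,2,\mathbf{0},2]^-=[2,-2,4,2,2,4]^-=\frac{185}{76}=[2,2,3,3,3]^+.
\]
Thus $n-2$ crossing changes turn $K_n$ into $Q=N(185/76)$.

\subsection{Three changes for the pair}\label{sub:pair}

The last stretch is a result of Dranowski, Kabkov and Tubbenhauer. Its case $k=0$ has the knot $9_{10}$, and the upper bound in that case is due to Brittenham and Hermiller \cite[Theorem~1.1]{BH-small}.

\begin{Theorem}[{\cite[Theorem~5B.2]{DKT}}]\label{thm:DKT}
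Let $k\geq0$ be even and let $Q_k=N\bigl((76k+33)/76\bigr)$. Then $u(F\#Q_k)=u(Q_k)=3$.
\end{Theorem}

Our $Q$ is $Q_2$, which is $13a2290$ up to mirror. We only need the inequality $u(F\#Q)\leq3$. Since $F$ is amphichiral, it also gives $u(F\#\overline Q)\leq3$.

\begin{Lemma}\label{lem:upper}
Let $m,n\geq3$, let $J\in\{K_m,\overline{K_m}\}$ and let $J'\in\{K_n,\overline{K_n}\}$. Then $u(J\#J')\leq m+n+1$.
\end{Lemma}

\begin{proof}
By Section~\ref{sub:first}, or its mirror image, $m$ changes in the first summand give $F\#J'$. By Section~\ref{sub:second}, or its mirror image, $n-2$ changes in the second summand then give $F\#Q$ or $F\#\overline Q$. Three more changes give the unknot. The total is $m+(n-2)+3$.
\end{proof}

\section{One copy needs \texorpdfstring{$n+1$}{n+1} changes}\label{sec:lower}

Fix $n\geq1$ and put $p=34n+5$ and $q=14n+2$. Let $Y$ be the result of $+p/q$ surgery on the unknot. We have the even expansion
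\[
\frac pq=[2,-2,4,\underbrace{2,\ldots,2}_{2n-1}]^-.
\]
So $Y$ is the oriented boundary of the linear plumbing with these weights. As the weights are even, this plumbing is the double cover of $B^4$ branched along a pushed-in Seifert surface, namely a plumbing of twisted annuli. Let $H$ be the boundary of that surface. Then $H$ is $K_n$ or $\overline{K_n}$, its branched double cover is $\Sigma(H)=Y$, and $\sigma(H)$ is the signature of the plumbing.

The plumbing matrix diagonalizes over $\mathbb Q$, with the tails of the continued fraction as diagonal entries. There are $2n+2$ tails. The only negative one is $-(14n+2)/(6n+1)$, see Section~\ref{sec:verification}. Hence
\[
\sigma(H)=2n.
\]
Murasugi's inequality $|\sigma|\leq2u$ \cite{Murasugi} gives $u(K_n)\geq n$. It remains to exclude equality.

\subsection{Two definite fillings}\label{sub:fillings}

Suppose that a knot $L$ satisfies $\sigma(L)=2n$ and $u(L)=n$. Then every change in a minimal unknotting sequence lowers the signature. In the conventions of \cite{Owens}, all $n$ changed crossings are therefore negative. In this situation Owens' surgery theorem reads as follows.

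\begin{Theorem}[{\cite[Theorem~3 and Lemma~2.2]{Owens}}]\label{thm:Owens}
If $\sigma(L)=2n>0$ and $u(L)=n$, then $\Sigma(L)$ bounds a smooth, simply connected, positive definite four-manifold $W$. The group $H_2(W)$ has a basis $x_1,\ldots,x_n,y_1,\ldots,y_n$ with
\[
x_i\cdot x_j=2\delta_{ij},\qquad x_i\cdot y_j=\delta_{ij},\qquad y_i\cdot y_i\in2\mathbb Z.
\]
\end{Theorem}

In particular the lattice $H_2(W)$ is even. (In Owens' general statement, the number of even squares $y_i\cdot y_i$ is the number of negative crossings changed.) We will use this parity.

Assume now that $u(H)=n$, and let $W$ be such a filling of $Y$. The manifold $-Y$ is $+p/(p-q)$ surgery on the unknot, and
\[
\frac{p}{p-q}=\frac{34n+5}{20n+3}=[2,4,2,2,2n+1]^-.
\]
So $-Y$ bounds the simply connected positive definite plumbing $G$ in Figure~\ref{fig:plumbing}. Orient its spheres $g_1,\ldots,g_5$ so that neighbors pair to $-1$.

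\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.9cm,y=1cm,
  vx/.style={circle,draw,inner sep=0pt,minimum size=4mm}]
\draw (0,0)--(4,0);
\node[vx,fill=black!35,label=above:{$2$},label=below:{$g_1$}] at (0,0) {};
\node[vx,fill=white,label=above:{$4$},label=below:{$g_2$}] at (1,0) {};
\node[vx,fill=black!35,label=above:{$2$},label=below:{$g_3$}] at (2,0) {};
\node[vx,fill=white,label=above:{$2$},label=below:{$g_4$}] at (3,0) {};
\node[vx,fill=black!35,label=above:{$2n+1$},label=below:{$g_5$}] at (4,0) {};
\end{tikzpicture}
\caption{The plumbing $G$. The shaded vertices add up to a characteristic vector of square $2n+5$.}
\label{fig:plumbing}
\end{figure}

The closed smooth manifold $G\cup W$ is simply connected and positive definite, with second Betti number $d=2n+5$. By Donaldson's theorem \cite{Donaldson}, its intersection lattice is the standard lattice $\mathbb Z^d$. This lattice contains the orthogonal sum $H_2(G)\oplus H_2(W)$. Each summand has determinant $|H_1(Y)|=p$, so the sum has index $p$, which is odd.

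\subsection{The lattice obstruction}\label{sub:lattice}

We show that $\mathbb Z^d$ has no room for the vectors $x_1,\ldots,x_n$. Let $e_1,\ldots,e_d$ be an orthonormal basis.

\smallskip
\noindent\textit{The vertices $g_1$, $g_3$ and $g_5$.}
Put $w=g_1+g_3+g_5$. Its pairings with $g_1,\ldots,g_5$ are
\[
2,\quad-2,\quad2,\quad-2,\quad2n+1.
\]
These agree modulo two with the squares of the $g_i$. Also, $w$ is orthogonal to the even lattice $H_2(W)$. So $w\cdot v\equiv v\cdot v\pmod2$ for every $v\in H_2(G)\oplus H_2(W)$. Taking $v=pe_i$ shows that every coordinate of $w$ is odd.

In particular, the supports of $g_1,g_3,g_5$ cover all $d$ coordinates. The size of a support is at most the square of the vector, and the three squares add up to $2+2+(2n+1)=d$. Hence the three supports are disjoint and all nonzero entries are $\pm1$. After a signed permutation of the basis,
\[
g_1=e_1+e_2,\qquad g_3=e_3+e_4,\qquad g_5=e_5+\cdots+e_d.
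\]
We call $\{1,2\}$, $\{3,4\}$ and $\{5,\ldots,d\}$ the three blocks.

\smallskip
\noindent\textit{The vertices $g_4$ and $g_2$.}
The vector $g_4$ has square two and pairs to $-1$ with both $g_3$ and $g_5$. After renumbering within blocks,
\[
g_4=-e_4-e_5.
\]
The vector $g_2$ has square four, and its coordinate sums on the three blocks are $-1$, $-1$ and $0$. Two integers with sum $-1$ are either $-1$ and $0$, or have squares adding up to at least five. So $g_2$ has a single nonzero entry, equal to $-1$, in each of the first two blocks. On the last block it has square two and sum zero. Thus
\[
g_2=-e_a-e_b+e_i-e_j,\qquad a\in\{1,2\},\quad b\in\{3,4\},\quad i,j\geq5,\quad i\neq j.
\]
If $j=5$, then $g_2\cdot g_4$ is $1$ or $2$. This pairing is zero, so $j\geq6$.

\smallskip
\noindent\textit{The vectors $x_k$.}
Each $x_k$ has square two and coordinate sum zero on every block. So $x_k=e_s-e_t$ with $s$ and $t$ in the same block. Since $x_k$ is orthogonal to $g_2$ and $g_4$, each of these two vectors has equal entries at $s$ and $t$.

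The vector $g_2$ has different entries at $1$ and $2$, and $g_4$ has different entries at $3$ and $4$. So $s$ and $t$ lie in the last block. Within that block, $5$ is the only position where $g_4$ is nonzero, and $j$ is the only position where $g_2$ equals $-1$. Hence every $x_k$ is supported in
\[
\{5,\ldots,d\}\setminus\{5,j\},
\]
a set with $2n-1$ elements.

Two vectors of the form $e_s-e_t$ are orthogonal only if their supports are disjoint. The $n$ vectors $x_k$ therefore need $2n$ coordinates. This contradiction shows that $u(H)\neq n$, and so
\begin{equation}\label{eq:lower}
u(K_n)\geq n+1.
\end{equation}

\section{Wrapping up}\label{sec:cor}

It remains to put the bounds together.

\subsection{The main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:alone} and \eqref{eq:lower} we have $u(K_n)=n+1$. In particular the $K_n$ are nontrivial and pairwise distinct, and being two-bridge they are prime. For $m,n\geq3$, Lemma~\ref{lem:upper} bounds both $u(K_m\#K_n)$ and $u(K_m\#\overline{K_n})$ by
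\[
m+n+1=u(K_m)+u(K_n)-1.
\]
Finally, signature is additive, so $|\sigma(K_n\#K_n)|=4n$ and $u(K_n\#K_n)\geq2n$.
\end{proof}

\subsection{Many copies}

Write $rK$ for the connected sum of $r$ copies of $K$. The sequence $u(rK)$ is subadditive, so the \emph{stable unknotting number}
\[
u_\infty(K)=\lim_{r\to\infty}\frac{u(rK)}{r}
\]
exists and is at most $u(K)$.

\begin{Corollary}\label{cor:stable}
Let $J_1,\ldots,J_r$ be chosen from the knots $K_n$ with $n\geq3$ and their mirror images, with repetitions allowed. Then
\[
u(J_1\#\cdots\#J_r)\leq u(J_1)+\cdots+u(J_r)-\lfloor r/2\rfloor.
\]
In particular, $u(rK_n)<r\,u(K_n)$ for every $r\geq2$, the difference grows linearly in $r$, and
\[
n\leq u_\infty(K_n)\leq n+\tfrac12<u(K_n).
\]
\end{Corollary}

\begin{proof}
Group the summands into $\lfloor r/2\rfloor$ pairs, with at most one left over. Each pair saves a change by Theorem~\ref{thm:main}. The lower bound on $u_\infty(K_n)$ follows from $|\sigma(rK_n)|=2rn$.
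\end{proof}

\subsection{Many knots with one unknotting number}

Baader proved that if two knots are at Gordian distance two, then infinitely many distinct knots are one crossing change away from both \cite{Baader}. Brittenham and Hermiller used this to multiply their examples \cite{BH-annals}, and the same argument applies here.

\begin{Corollary}\label{cor:many}
For every $s\geq5$ there are infinitely many knots $L$ with $u(L)=s$ and $u(L\#L)\leq2s-1$.
\end{Corollary}

\begin{proof}
By Section~\ref{sub:first}, two changes turn $K_s$ into $K_{s-2}$. These knots have unknotting numbers $s+1$ and $s-1$, so their Gordian distance is exactly two. Let $L$ be one of the infinitely many knots one change away from both. Then $u(L)=s$. Two changes turn $L\#L$ into $K_{s-2}\#K_{s-2}$. Since $s-2\geq3$, another $2(s-2)+1$ changes give the unknot.
\end{proof}

\begin{Remark}
We do not decide whether $u(K_n\#K_n)$ is $2n$ or $2n+1$. The slice genus cannot decide it, because $2n$ changes turn $K_n\#K_n$ into the slice knot $F\#F$. We also do not settle whether every nontrivial knot has a partner, as conjectured in \cite{BH-small}, or whether $u(K\#J)<u(J)$ can happen.
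\end{Remark}

\section{Replaying the checks}\label{sec:verification}

Apart from the quoted Theorem~\ref{thm:DKT}, the only calculations are continued fractions, and they can be done by hand. The table lists the tails of each expansion from right to left, so the last entry is its value. We write $2^{[k]}$ for a run of $k$ twos. The tails of such a run are $2,\frac32,\ldots,\frac{k+1}{k}$.

\begin{center}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{@{}l l l@{}}
\toprule
Object & Expansion & Tails\\
\midrule
$K_n$ & $[2,2,3,2n]^+$ &
$2n,\ \frac{6n+1}{2n},\ \frac{14n+2}{6n+1},\ \frac{34n+5}{14n+2}$\\
$K_n$ & $[2,-2,4,2^{[2n-1]}]^-$ &
$2,\ \ldots,\ \frac{2n}{2n-1},\ \frac{6n+1}{2n},\ -\frac{14n+2}{6n+1},\ \frac{34n+5}{14n+2}$\\
$Q$ & $[2,-2,4,2,2,2,0,2]^-$ &
$2,\ -\frac12,\ 4,\ \frac74,\ \frac{10}{7},\ \frac{33}{10},\ -\frac{76}{33},\ \frac{185}{76}$\\
$Q$ & $[2,2,3,3,3]^+$ &
$3,\ \frac{10}{3},\ \frac{33}{10},\ \frac{76}{33},\ \frac{185}{76}$\\
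$G$ & $[2,4,2,2,2n+1]^-$ &
$2n+1,\ \frac{4n+1}{2n+1},\ \frac{6n+1}{4n+1},\ \frac{20n+3}{6n+1},\ \frac{34n+5}{20n+3}$\\
\bottomrule
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{Baader}
S.~Baader, \emph{Note on crossing changes}, Q. J. Math. \textbf{57} (2006), 139--142.

\bibitem{BH-annals}
M.~Brittenham and S.~Hermiller, \emph{Unknotting number is not additive under connected sum}, arXiv:2506.24088.

\bibitem{BH-small}
M.~Brittenham and S.~Hermiller, \emph{Unknotting number and connected sums: The knots $4_1$ and $5_1$}, arXiv:2601.18757.

\bibitem{Conway}
J.~H.~Conway, \emph{An enumeration of knots and links, and some of their algebraic properties}, in: Computational Problems in Abstract Algebra, Pergamon, 1970, 329--358.

\bibitem{Donaldson}
S.~K.~Donaldson, \emph{An application of gauge theory to four-dimensional topology}, J. Differential Geom. \textbf{18} (1983), 279--315.

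\bibitem{DKT}
A.~Dranowski, Y.~Kabkov and D.~Tubbenhauer, \emph{RL unknotter, hard unknots and unknotting number}, arXiv:2603.07955, revised version.

\bibitem{DKT-trefoil}
A.~Dranowski, Y.~Kabkov and D.~Tubbenhauer, \emph{Unknotting number is strictly subadditive for the trefoil}, arXiv:2611.29233.

\bibitem{Kirby}
R.~Kirby (ed.), \emph{Problems in low-dimensional topology}, in: Geometric Topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math. 2.2, 1997, 35--473.

\bibitem{Lee}
S.-J.~Lee, \emph{Negative-definite plumbings and new unknotting numbers}, arXiv:2610.25430.

\bibitem{MP}
D.~McCoy and J.~Park, \emph{Special alternating links of minimal unlinking number}, arXiv:2603.10732.

\bibitem{Murasugi}
K.~Murasugi, \emph{On a certain numerical invariant of link types}, Trans. Amer. Math. Soc. \textbf{117} (1965), 387--422.

\bibitem{Owens}
B.~Owens, \emph{Unknotting information from Heegaard Floer homology}, Adv. Math. \textbf{217} (2008), 2353--2376.

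\bibitem{OS}
B.~Owens and S.~Strle, \emph{Immersed disks, slicing numbers and concordance unknotting numbers}, Comm. Anal. Geom. \textbf{24} (2016), 1107--1138.

\bibitem{Scharlemann}
M.~Scharlemann, \emph{Unknotting number one knots are prime}, Invent. Math. \textbf{82} (1985), 37--55.

\bibitem{Yang}
Z.~Yang, \emph{Unknotting number of the connected sum of $n$ identical knots}, J. Knot Theory Ramifications \textbf{17} (2008), 253--255.

\end{thebibliography}

\end{document}
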